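\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Pr}}

\title{A simple strategy against an invisible Breaker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clemens, Hamann, Mikala\v{c}ki, Mogge and Stojakovi\'c determined the constant biases for which Maker, who cannot see Breaker's moves, asymptotically almost surely wins the mindegree-$k$, perfect matching, connectivity and Hamiltonicity games on $K_n$. They also showed that for all other constant biases she wins with probability bounded away from zero. We give a short proof of these results. One strategy, based on edge switches, covers three of the games for all biases, and a brief continuation of it covers connectivity. The only concentration bound used is Chebyshev's inequality. We also sharpen the upper bound on Maker's winning probability in the mindegree-$1$ game, which disproves a conjecture of the same authors.
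\end{abstract}

\section{Introduction}

In an $(a:b)$ Maker-Breaker game on $K_n$, two players alternately take free edges, $a$ per turn for Maker and $b$ per turn for Breaker. Maker starts, and she wins if her graph acquires a prescribed property. In the \emph{mindegree-$k$ game} she needs degree at least $k$ at every vertex. In the \emph{perfect matching game} (where $n$ is even), the \emph{connectivity game} and the \emph{Hamiltonicity game} she needs a perfect matching, a spanning tree and a Hamilton cycle, respectively. Biased games of this kind go back to Chv\'atal and Erd\H{o}s~\cite{CE}. For $a=1$, the winner of all four changes at $b=(1+o(1))n/\log n$, as shown in~\cite{CE,GS,K}. See~\cite{HKSS} for background.

Clemens, Hamann, Mikala\v{c}ki, Mogge and Stojakovi\'c~\cite{CHMMS} introduced \emph{Maker-PhantomBreaker games}, in which Breaker sees the whole board but Maker does not see his edges. A turn of Maker consists of $a$ \emph{tries}. In each try she names an edge. If Breaker owns it, she is told so and the try \emph{fails}. Otherwise the try \emph{succeeds} and the edge is hers. A precursor is the random strategy of Bednarska and {\L}uczak~\cite{BL}, which makes no use of Breaker's moves.

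The main result of~\cite{CHMMS} is a dichotomy for constant $a$ and $b$. Let $k$ be the minimum degree that Maker's goal requires, so that $k=1$ for perfect matching and connectivity, and $k=2$ for Hamiltonicity. Put
\[
c:=\frac{kb}{2a}.
\]
If $c\le 1$, then Maker wins asymptotically almost surely. If $c>1$, then each player can win with probability bounded away from zero. Our purpose is to give a simpler proof of this result for all four games.

We state the bounds for PhantomBreaker first. The function $\rho$ below is Dickman's function, which is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:breaker1}
If $b>2a$, then PhantomBreaker has a randomized strategy in the $(a:b)$ mindegree-$1$ game against which Maker wins with probability at most $\rho\left(\frac{b}{2a}\right)+o(1)$.
\end{theorem}

For $c>1$ we have $\rho(c)<\prod_{i=0}^{\lfloor c\rfloor-1}(c-i)^{-1}$, so for large $n$ this implies Theorem~1 of~\cite{CHMMS}. It also disproves the conjecture made there that Maker can achieve probability $(1-o(1))/c!$ when $c>1$ is an integer. For example, $\rho(2)=1-\log 2<\frac12$.

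\begin{theorem}\label{thm:breakerk}
If $c>1$, then PhantomBreaker has a randomized strategy that wins the $(a:b)$ mindegree-$k$ game with probability at least $k\eps^k-o(1)$, where $\eps=\frac{1-1/c}{2k}$.
\end{theorem}

This is Theorem~2 of~\cite{CHMMS}. With $k=1$ or $k=2$ it applies to the other three games as well. Almost all of the work in~\cite{CHMMS} concerns Maker, and the next two statements contain Theorems~3--6 of that paper.

\begin{theorem}\label{thm:maker}
Let $n$ be large. In each of the $(a:b)$ mindegree-$k$, perfect matching and Hamiltonicity games, Maker has a randomized strategy that beats PhantomBreaker
\begin{enumerate}[label=(\alph*)]
\item with probability at least $(3c)^{-4c}$ if $c>1$;
\item a.a.s.\ if $c\le1$.
\end{enumerate}
In both cases the strategy uses at most $(\frac k2+o(1))n$ tries.
\end{theorem}

\begin{theorem}\label{thm:conn}
Let $n$ be large. In the $(a:b)$ connectivity game, Maker has a randomized strategy that beats PhantomBreaker
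\begin{enumerate}[label=(\alph*)]
\item with probability at least $(3b/a)^{-4b/a}$ if $b>2a$;
\item a.a.s.\ if $b\le 2a$.
\end{enumerate}
\end{theorem}

The proof in~\cite{CHMMS}, which is the only earlier one we know of, consists of eight arguments for Maker, one for each game and range of biases. Two changes remove most of that work. First, Maker does not grow a partial matching or path. From the start she keeps a \emph{plan}, which is a complete winning set whose edges she need not own, and she switches her own edges into it. All vertices lie on the plan, so a repair requires no case distinction, and the same two switches serve three games. Second, she treats a constant number of fixed vertex blocks in random order, with a deterministic limit on the time spent on each. The bounds on Breaker's degrees then follow from counting, and no longer have to be proved together with bounds on the number of failures.

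Several ingredients are not new. From~\cite{CHMMS} we take both strategies for PhantomBreaker and the argument for Theorem~\ref{thm:breakerk}. We also take three ideas for Maker: she gains most edges by pairing at random, she reaches vertices of high Breaker degree in time by chance, and she makes repairs with two stars and a closing edge. On a Hamilton cycle our switch is the 2-opt move of Croes~\cite{C}, or equivalently a P\'osa rotation~\cite{P}. Rotations at two endpoints were used to create many closing edges in the perfect information game by Mikala\v{c}ki and Stojakovi\'c~\cite{MS}. Our blocks play the role of the boxes in the Box game~\cite{CE}, whose version with a random player appears in~\cite{KK}.

\bigskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains two standard facts. Theorems~\ref{thm:breaker1} and~\ref{thm:breakerk} are proved in Section~\ref{sec:breaker}. Theorems~\ref{thm:maker} and~\ref{thm:conn} are proved in Section~\ref{sec:maker}, which does not depend on Section~\ref{sec:breaker}. Section~\ref{sec:concluding} poses an open problem.

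\bigskip
\noindent\textbf{Notation.}
The vertex set is $V=\{1,\dots,n\}$, and $M$ and $B$ are the current graphs of Maker and Breaker. A graph $G$ has edge set $E(G)$, size $e(G)$ and degrees $d_G(v)$. The positive integers $a,b,k$ are fixed, and asymptotic notation refers to $n\to\infty$. All estimates are uniform over the opponent's strategies. We write a.a.s.\ for ``with probability $1-o(1)$'' and u.a.r.\ for ``uniformly at random''. When analysing a randomized strategy we assume, as we may by averaging, that the opponent is deterministic.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}[Chebyshev inequality]\label{lem:trials}
Suppose that $N$ trials are performed in turn, and that the $i$-th succeeds with probability at least $p_i$ whatever the earlier outcomes. Then for every $\lambda>0$, the probability of at most $\sum_i p_i-\lambda$ successes is at most $N/\lambda^2$.
\end{lemma}

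\begin{proof}
Let $X_i$ indicate success in trial $i$, and let $q_i=\mathbb E(X_i\mid X_1,\dots,X_{i-1})\ge p_i$. The variables $X_i-q_i$ are uncorrelated, have mean zero and lie in $[-1,1]$. Hence their sum has variance at most $N$, and Chebyshev's inequality applies.
\end{proof}

In our applications the trials are steps towards some goal. Once the goal is reached, we count all remaining trials as successes.

Dickman's function is needed only for Theorem~\ref{thm:breaker1}. It is the continuous function with $\rho(u)=1$ for $u\le1$ and
\begin{equation}\label{eq:rho}
u\rho(u)=\int_{u-1}^{u}\rho(x)\,dx\qquad\text{for }u\ge1.
\end{equation}
It is positive, and strictly decreasing on $[1,\infty)$; see~\cite[Chapter III.5]{T}. In particular $\rho(u)<\rho(u-1)/u$ for $u>1$, which gives the inequality stated after Theorem~\ref{thm:breaker1}.

\section{Breaker's strategies}\label{sec:breaker}

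Let $T=\lceil n/b\rceil$, so that $T$ turns suffice for Breaker to take all free edges at a vertex. Maker \emph{touches} a vertex when she tries an edge containing it. Once Breaker has made her goal impossible, his moves are irrelevant, so in the analysis we let him pass from then on.

\subsection{Mindegree-1 game}

\begin{proof}[Proof of Theorem~\ref{thm:breaker1}]
Call a vertex \emph{fresh} if Maker has not touched it. Whenever Breaker starts a turn without a fresh target, he picks a target u.a.r.\ among the fresh vertices, or gives up if there are none. He claims only edges at his current target.

\smallskip
\textbf{Strategy discussion:}
Let $D=2aT+2a$. We show by induction on $m$ that if Breaker is about to pick a target among $m$ fresh vertices, then Maker wins with probability at most $\rho(m/D)$. This is trivial for $m\le D$, so let $m>D$.

Let $v_1,\dots,v_q$, where $q\le 2aT$, be the fresh vertices that Maker would touch in her next $T$ turns if Breaker passed, listed in order. Until she touches the target she receives the same answers as in that imaginary play, and so she makes the same tries. Thus she loses unless the target is some $v_j$. In that case, at the end of the turn in which she touches $v_j$, the number of fresh vertices is less than $m$ and at least $m-(j-1)-2a$. By induction, monotonicity and~\eqref{eq:rho}, she wins with probability at most
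\[
\frac1m\sum_{j=1}^{2aT}\rho\Big(\frac{m-j+1-2a}{D}\Big)
\le\frac1m\int_{m-D}^{m}\rho\Big(\frac xD\Big)\,dx=\rho\Big(\frac mD\Big).
\]
At Breaker's first turn we have $n-2a\le m\le n$, and so $m/D=\frac{b}{2a}+o(1)$.
\end{proof}

\subsection{Mindegree-$k$ game}

\begin{proof}[Proof of Theorem~\ref{thm:breakerk}]
Breaker picks a vertex $v$ u.a.r., lists the edges at $v$ in a uniformly random order, and always claims the first free edge on the list.

\smallskip
\textbf{Strategy discussion:}
Consider the tries that Maker makes in the first $T$ rounds if none of them fails. They form a graph $G$ that does not depend on Breaker's choices. Let $T'=\lfloor(1-\eps)n/b\rfloor$. Call a vertex \emph{weak} if its degree in $G$ is less than $k$ and none of these tries touches it after round $T'$. The number of vertices that are not weak is at most
\[
\frac{2aT}{k}+2a(T-T')=\frac{(1+k\eps)n}{c}+O(1)\le(1-k\eps)n+O(1).
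\]
So with probability at least $k\eps\cdot\eps^{k-1}-o(1)$, the vertex $v$ is weak and no edge of $G$ is among the first $bT'$ edges on the list. In this event no try fails in the first $T'$ rounds. None fails in rounds $T'+1,\dots,T$ either, because those tries avoid $v$. After round $T$, Breaker therefore owns all edges at $v$ outside $G$, and he wins.
\end{proof}

\section{Maker's strategies}\label{sec:maker}

We measure time in tries. Before try number $t$ Breaker has at most $\frac ba t$ edges, and over any $t$ consecutive tries he gains at most $\frac ba t+b$ edges. Maker makes each random choice only when it is needed, after any intervening turn of Breaker. Probabilities for a step of a strategy are conditional on the entire play before that step, including Breaker's moves.

We let Maker waste a try or name an edge for a second time, and naming her own edge counts as a success. If this is forbidden, she can try an arbitrary new edge instead and disregard it until her strategy asks for it.

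\subsection{Plans and switches}

For the Hamiltonicity game, let $H_0$ be the cycle $(1,2,\dots,n)$, and call every Hamilton cycle of $K_n$ a \emph{plan}. For the mindegree-$k$ and perfect matching games, cut $V$ into intervals of $k+1$ vertices, add any remainder to the last interval, and let $H_0$ be the union of the cliques on these intervals. Here a \emph{plan} is any graph on $V$ in which each vertex has the same degree as in $H_0$. For $k=1$ and even $n$, the plans are exactly the perfect matchings.

In each game all degrees of a plan lie between $k$ and $2k$, and Maker wins if she owns a plan.

\begin{lemma}\label{lem:switch}
Let $P$ be a plan.
\begin{enumerate}[label=(\alph*)]
\item If $e,f\in E(P)$ are disjoint and no edge of $P$ joins them, then there are two disjoint edges $e',f'$ joining $e$ to $f$ such that $P-\{e,f\}+\{e',f'\}$ is a plan.
\item If $xy\in E(P)$ and the vertices $x,u,w$ have pairwise distance at least $4$ in $P$, then there are edges $uu',ww'\in E(P)$ such that $P-\{xy,uu',ww'\}+\{xu,yw,u'w'\}$ is a plan.
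\end{enumerate}
\end{lemma}

\begin{proof}
Replacing disjoint edges $xy,uu'$ by non-edges $xu,yu'$ preserves all degrees. It also turns a Hamilton cycle into a Hamilton cycle, provided that $u'$ follows $u$ in the direction in which $y$ follows $x$. This gives~(a). For~(b), first replace $xy,uu'$ by $xu,yu'$ for a suitable neighbour $u'$ of $u$. Then replace $yu',ww'$ by $yw,u'w'$ for a suitable neighbour $w'$ of $w$. By the distance condition, the six vertices are distinct and all added edges are new.
\end{proof}

The next lemma is the core of the proof. It lets Maker trade a set of plan edges for edges of her own, at a cost of about one try each.

\begin{lemma}\label{lem:trade}
Given a plan $H$ and a set $F\subseteq E(H)$, Maker has a randomized procedure that always stops within $|F|+O(n^{0.9})$ tries and returns a plan $H'$, with the following property for all fixed $C,\delta>0$. If at the start $e(B)\le Cn$ and
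\begin{equation}\label{eq:room}
d_B(v)+\tfrac ba|F|\le(1-\delta)n\quad\text{for every vertex $v$ covered by $F$,}
\end{equation}
then at the end a.a.s.\ $E(H')\subseteq(E(H)\setminus F)\cup E(M)$.
\end{lemma}

\begin{proof}
Maker maintains a plan $P$ and a set $R\subseteq E(P)$, starting with $P=H$ and $R=F$. At all times $R$ covers only vertices covered by $F$, and
\[
E(P)\subseteq(E(H)\setminus F)\cup E(M)\cup R.
\]
She returns the final $P$, so her aim is to make $R$ empty. Let $s=\lceil n^{0.1}\rceil$.

\smallskip
\textbf{Stage I:} Maker performs the following step $|F|$ times, stopping as soon as $|R|\le n^{0.7}$. She picks two distinct edges $e,f\in R$ u.a.r. If Lemma~\ref{lem:switch}(a) applies to them, she tries $e'$, and otherwise she wastes the try. The step is successful if she gets $e'$. She then makes the switch in $P$, and replaces $e$ and $f$ in $R$ by the single edge $f'$.

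\smallskip
\textbf{Stage II:} Maker performs the following step $\lceil n^{0.8}\rceil$ times, stopping as soon as $R=\varnothing$. She takes any $xy\in R$. For every pair $(u,w)$ to which Lemma~\ref{lem:switch}(b) applies, she fixes $u',w'$ as in that lemma and puts $g(u,w)=u'w'$.
\begin{enumerate}[label=(\arabic*)]
\item She tries edges $xu_1,\dots,xu_s,yw_1,\dots,yw_s$. Each of the vertices $u_i,w_j$ is drawn u.a.r.\ from those in $V\setminus\{x,y\}$ not yet drawn in this step.
\item She then picks $(i,j)\in\{1,\dots,s\}^2$ u.a.r.\ and tries $g(u_i,w_j)$, if it is defined.
\end{enumerate}
The step is successful if she gets all of $xu_i$, $yw_j$ and $g(u_i,w_j)$. She then makes the switch of Lemma~\ref{lem:switch}(b), and deletes from $R$ the edges that have left $P$, among them $xy$.

\smallskip
\textbf{Strategy discussion:}
The procedure uses at most $|F|+(2s+1)\lceil n^{0.8}\rceil$ tries, so $e(B)=O(n)$ throughout. Both stages preserve the two stated properties of $P$ and $R$, and every successful step decreases $|R|$.

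A step of Stage~I is successful unless $e$ and $f$ meet or are joined by an edge of $P\cup B$. Since $P$ has bounded degrees, this excludes $O(n)$ of the $\Omega(n^{1.4})$ pairs. Each step is therefore successful with probability $1-O(n^{-0.4})$. By Lemma~\ref{lem:trials} with $\lambda=n^{0.7}/2$, a.a.s.\ at most $n^{0.7}$ steps are unsuccessful, and then the stage ends with $|R|\le n^{0.7}$.

Now consider a step of Stage~II. By~\eqref{eq:room}, Breaker's degrees at $x$ and $y$ stay below $(1-\delta+o(1))n$. So each try in~(1) succeeds with probability at least $\delta-o(1)$, whatever happened before. As $(i,j)$ is independent of these tries, Maker gets both $xu_i$ and $yw_j$ with probability at least $\delta^2-o(1)$.

It remains to consider the third edge. Since $P$ has maximum degree at most $2k$, the map $g$ is undefined for only $O(n)$ pairs, and it takes each value at most $8k^2$ times. The pair $(u_i,w_j)$ is uniform among the pairs of distinct vertices of $V\setminus\{x,y\}$. Hence the probability that $g(u_i,w_j)$ is undefined or belonged to Breaker before the step is $O(1/n)$. During the step Breaker gains $O(s)$ edges before $(i,j)$ is picked, and these spoil only $O(s)$ of the $s^2$ choices. Altogether, the step is successful with probability at least
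\[
\delta^2-o(1)-O(1/n)-O(1/s)\ge\delta^2/2.
\]
By Lemma~\ref{lem:trials}, the $\lceil n^{0.8}\rceil$ steps a.a.s.\ provide the at most $n^{0.7}$ successes needed.
\end{proof}

\subsection{Mindegree-$k$, perfect matching and Hamiltonicity games}

\begin{proof}[Proof of Theorem~\ref{thm:maker}]
Let $L$ be a constant, to be chosen below. Cut $V$ into intervals $V_1,\dots,V_L$, called \emph{blocks}, whose sizes differ by at most one. Let $F_i$ be the set of edges of $H_0$ inside $V_i$, and let $F_0$ be the set of edges of $H_0$ between blocks. Then $|F_0|=O(1)$, and $|F_i|\le\frac{kn}{2L}+O(1)$ for $i\ge1$.

Maker starts with the plan $H=H_0$. To \emph{treat} $F_i$ means to run the procedure of Lemma~\ref{lem:trade} with $F=F_i\cap E(H)$, and then to replace $H$ by $H'$. In phase~$0$ she treats $F_0$. In each of the phases $1,\dots,L$ she picks a block $V_i$ u.a.r.\ among those not picked before, and treats $F_i$.

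\smallskip
\textbf{Strategy discussion:}
Whatever happens, phase~$0$ takes $o(n)$ tries and each later phase takes at most $(\frac{k}{2L}+o(1))n$ tries. This gives the stated total. It also shows that Breaker gains $o(n)$ edges in phase~$0$ and at most $(\frac cL+o(1))n$ edges in each later phase.

Call a block \emph{safe} if, at the moment it is picked, all its vertices satisfy
\[
d_B(v)\le\Big(1-\frac{2c}{L}\Big)n.
\]
Condition~\eqref{eq:room} holds with $\delta=\frac{c}{2L}$ in phase~$0$ and whenever a safe block is picked. If the conclusion of Lemma~\ref{lem:trade} holds when $F_i$ is treated, then the set $E(H)\setminus E(M)$ gains no edge and loses all its edges in $F_i$. If this happens in every phase, then Maker owns the final plan. Since safety is determined before the procedure starts, a union bound over the $L+1$ phases gives
\begin{equation}\label{eq:safe}
\Prob(\text{Maker wins})\ge\Prob(\text{all blocks are safe})-o(1).
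\end{equation}
To estimate the right side, call a vertex \emph{heavy} once $d_B(v)\ge n/2$. Note that $h$ heavy vertices require $e(B)\ge hn/2-\binom h2$.

\begin{claim}\label{clm:large}
If $c>1$ and $L=\lceil 8c^2\rceil$, then all blocks are safe with probability at least $L^{-2c}$.
\end{claim}

\begin{proof}
As $e(B)\le(c+o(1))n$ throughout, at most $K=\lfloor2c\rfloor$ vertices become heavy. Call a pick \emph{urgent} if some available block contains a heavy vertex, and call Maker \emph{lucky} if she takes such a block at every urgent pick. Each time she does so, a heavy vertex leaves the available blocks. So she has to guess correctly at most $K$ times, each time with conditional probability at least $1/L$. Thus she is lucky with probability at least $L^{-K}$.

Suppose that she is lucky, so that at most $K$ picks are urgent. Let $v$ lie in the block picked in phase $j$. No vertex is heavy at the start of phase~$1$, so there is a last phase $j'$ with $1\le j'\le j$ at whose start $v$ is not heavy. The picks in phases $j'+1,\dots,j$ are urgent, and hence $j-j'\le K$. At the start of phase $j$ we therefore have
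\[
d_B(v)\le\Big(\frac12+\frac{Kc}{L}+o(1)\Big)n<\Big(1-\frac{2c}{L}\Big)n,
\]
because $(K+2)c<4c^2\le L/2$.
\end{proof}

\begin{claim}\label{clm:small}
If $c\le1$ and $L\ge12$ is divisible by $4$, then all blocks are safe with probability at least $1-8/L$.
\end{claim}

\begin{proof}
The first $L-2$ blocks picked are safe, since $e(B)\le(1-\frac3L+o(1))n$ at the start of phase $L-2$. Consider the moment just before the first of the last $L/4$ picks. Then $e(B)\le(\frac34+o(1))n$, so at most one vertex is heavy. Every other vertex keeps Breaker degree at most $(\frac12+\frac14+o(1))n<(1-\frac{2c}L)n$ to the end. So an unsafe block must contain this one vertex and be among the last two picked. The remaining $L/4$ blocks are picked in a uniformly random order, so this has probability at most $2/(L/4)$.
\end{proof}

Part~(a) follows from~\eqref{eq:safe} and Claim~\ref{clm:large}, as $\lceil8c^2\rceil<9c^2$. For~(b), Claim~\ref{clm:small} gives winning probability at least $1-8/L-o(1)$ for arbitrarily large constants $L$, and it remains to let $L$ tend to infinity slowly enough with $n$.
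\end{proof}

\subsection{Connectivity game}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Part~(a) follows from Theorem~\ref{thm:maker}(a) for the Hamiltonicity game. For~(b), let $b\le2a$, and call a component of $M$ \emph{small} if it has at most three vertices.

\smallskip
\textbf{Stage I:} Maker plays the mindegree-$1$ strategy of Theorem~\ref{thm:maker}(b), and then waits until time $0.51n$.

\smallskip
\textbf{Stage II:} While there are at least $n^{2/3}$ small components, she tries an edge chosen u.a.r.\ among those joining two small components. After that, while $M$ is disconnected, she takes a smallest component and tries an edge chosen u.a.r.\ among those leaving it.

\smallskip
\textbf{Strategy discussion:}
A.a.s.\ Stage~I leaves no isolated vertex, and we assume this. Then there are at most $n/2$ components, and merging two of them never produces a small one. Before try $t$ we have $e(B)\le2t$. We apply Lemma~\ref{lem:trials} to three consecutive periods.

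First let $0.51n<t\le0.77n$. While there are at least $n^{2/3}$ small components, Maker chooses among $\Omega(n^{4/3})$ edges and so succeeds with probability $1-o(1)$. Each success removes two small components, so at most $n/4$ successes are needed. Thus a.a.s.\ fewer than $n^{2/3}$ small components remain at time $0.77n$.

Next let $0.77n<t\le0.8n$. At least $2(n-2)$ edges leave any small component, and $e(B)\le1.6n$. While small components exist, each try therefore removes one with probability at least $0.1$. Thus a.a.s.\ none remains at time $0.8n$.

Finally let $0.8n<t\le1.6n$. There are now at most $n/4$ components, and while $M$ is disconnected, at least $4(n-4)$ edges leave each of them. So try $t$ merges two components with probability at least $p_t=1-\frac{2t}{4(n-4)}$. The sum of the $p_t$ over this period is $(0.32+o(1))n$, while fewer than $0.25n$ merges are needed. Hence $M$ is a.a.s.\ connected at time $1.6n$.
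\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

We have not determined Maker's optimal winning probability for $c>1$, which was asked for in~\cite{CHMMS}. In the mindegree-$1$ and perfect matching games, Theorems~\ref{thm:breaker1} and~\ref{thm:maker} place it between $(3c)^{-4c}$ and $\rho(c)+o(1)$. The proof of Claim~\ref{clm:large} asks Maker to reach heavy vertices much sooner than she has to, so the upper bound seems the better candidate.

\begin{problem}
Let $b>2a$. Can Maker win the $(a:b)$ mindegree-$1$ game against PhantomBreaker with probability at least $\rho\left(\frac b{2a}\right)-o(1)$?
\end{problem}

\end{document}
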